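\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumitem}
\setlist[enumerate,1]{label={\rm(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bfG}{\mathbf G}
\newcommand{\bfB}{\mathbf B}
\newcommand{\bfT}{\mathbf T}
\newcommand{\bfU}{\mathbf U}
\newcommand{\bfN}{\mathbf N}
\newcommand{\bfM}{\mathbf M}
\newcommand{\bfP}{\mathbf P}
\newcommand{\bfV}{\mathbf V}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bfy}{\mathbf y}
\newcommand{\caA}{\mathcal A}
\newcommand{\caB}{\mathcal B}
\newcommand{\caC}{\mathcal C}
\newcommand{\caE}{\mathcal E}
\newcommand{\caG}{\mathcal G}
\newcommand{\caL}{\mathcal L}
\newcommand{\caM}{\mathcal M}
\newcommand{\caO}{\mathcal O}
\newcommand{\caT}{\mathcal T}
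\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bF}{\mathbb F}
\newcommand{\obF}{\overline{\mathbb F}_q}
\newcommand{\brk}{\breve k}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\title{The structure of $p$-adic Coxeter orbits with arbitrary Newton point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $p$-adic Deligne--Lusztig space $X_c(b)$ of an unramified reductive group for a Coxeter element $c$ and every $b$, basic or not. It is a disjoint union of translates of one integral space, which is the product of a classical Coxeter variety, a torus and an infinite-dimensional affine space. This proves two conjectures of Ivanov. We also identify $X_c(b)$ and its covers with inverse limits of affine Deligne--Lusztig varieties. Finally, we show that for no $b$ does the decomposition extend to any other elliptic element of minimal length.
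\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\bfG$ be an unramified reductive group over a non-archimedean local field $k$. Ivanov \cite{Iva23a} attached to $\bfG$ the $p$-adic Deligne--Lusztig spaces $X_w(b)$ and their covers $\dot X_{\dot w}(b)$. They are defined as sheaves, and he conjectured that $X_c(b)$ is a scheme for every Coxeter element $c$ and every $b$; see \cite[Conjecture~1.1]{Iva23a}.

For basic $b$ the conjecture follows from a decomposition of $X_c(b)$ into translates of an integral Deligne--Lusztig space. This decomposition is due to Chan--Ivanov \cite{CI23} for $\mathbf{GL}_n$, to Ivanov \cite[Theorem~1.1]{Iva23b} for classical groups, and to Nie \cite{Nie} and Ivanov--Nie \cite{IN} for all unramified groups. Outside the basic case, the group $\mathbf{GL}_2$ is treated in \cite{Iva23a}, and elements $b$ of a maximally split maximal torus are considered in \cite[Section~5]{INT}.

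In this article we prove the decomposition for all $b$ (Theorem~\ref{thm:dec}) and determine its pieces (Theorem~\ref{thm:pieces}). In the basic case the integral space lives in the parahoric subgroup at a fixed point of $b\sigma$ in the building. For non-basic $b$ there is no fixed point, and we use a point that $b\sigma$ displaces by the Newton point instead. The proofs are uniform in the Dynkin type and in $k$.

\subsection{Setup}
Let $\bF_q$ be the residue field of $k$ and $\varpi$ a uniformizer. Write $\brk$ for the completed maximal unramified extension and $\sigma$ for its Frobenius. We exclude the trivial case that $\bfG$ is a torus. Fix a $k$-rational Borel pair $\bfT\subseteq\bfB=\bfT\bfU$, with opposite unipotent group $\bfU^-$, normalizer $\bfN$ of $\bfT$ and Weyl group $W$. Using a $\sigma$-fixed hyperspecial point as origin, we identify the apartment $\caA$ of $\bfT^{\ad}$ over $\brk$ with $X_*(\bfT^{\ad})_\bR$. Then $\varpi^\mu$ acts on $\caA$ as the translation by $-\mu$. The Kottwitz map $\bfG(\brk)\to\pi_1(\bfG)_\sigma$ is denoted by $\kappa$. For $b\in\bfG(\brk)$ put $\sigma_b=\Ad(b)\circ\sigma$ and $\bfG_b(k)=\bfG(\brk)^{\sigma_b}$.

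Let $L$ and $L^+$ be the loop and positive loop functors. For $w\in W$, the space $X_w(b)$ consists of those $x\in L(\bfG/\bfB)$ for which $(x,b\sigma(x))$ lies in $L\caO(w)$, where $\caO(w)\subseteq(\bfG/\bfB)^2$ is the orbit indexed by $w$. For a lift $\dot w\in\bfN(\brk)$, the space $\dot X_{\dot w}(b)\subseteq L(\bfG/\bfU)$ is defined in the same way. It carries an action of $\bfG_b(k)\times\bfT_w(k)$, where $\bfT_w(k)=\bfT(\brk)^{\sigma_{\dot w}}$. As $X_w(b)$ only depends on $\bfG^{\ad}$, we state the results about it for adjoint groups.

We call $w$ \emph{elliptic} if $w\sigma$ fixes no non-zero vector of $\caA$. A \emph{Coxeter element} is a product of simple reflections, one from each $\sigma$-orbit. Coxeter elements are elliptic.

\subsection{Main result}\label{sec:main}
Fix a Coxeter element $c$, a lift $\dot c$ and a $\sigma$-conjugacy class $[b]$ with $\kappa(b)=\kappa(\dot c)$. This condition is harmless: without it $\dot X_{\dot c}(b)$ is empty, and for every $b$ some lift $\dot c$ satisfies it. Let $\nu\in\caA$ be the image of the dominant Newton point of $b$, and let $\bfM\supseteq\bfT$ be the Levi subgroup centralizing $\nu$. As $c$ is elliptic, there is exactly one point $\bfx\in\caA$ with
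\begin{equation}\label{eq:x}
\dot c\sigma(\bfx+\nu)=\bfx .
\end{equation}
In Section~\ref{sec:bnu} we write down a representative $b_\nu\in\bfM(\brk)\cap\bfN(\brk)$ of $[b]$ such that $b_\nu\sigma(\bfx+\nu)=\bfx$ as well. It lifts the Coxeter element $c_{\bfM}$ of $\bfM$ obtained from $c$ by deleting the letters outside $\bfM$. Our spaces only depend on $[b]$, so we take $b=b_\nu$.

Let $\caG_\bfx$ and $\caM_\bfx$ be the parahoric models of $\bfG$ and $\bfM$ at $\bfx$. By means of $\sigma_b$, the second one descends to an $\caO_k$-model $\caM_{\bfx,b}$ of $\bfG_b$. Put
\[
\dot X^{\caG_\bfx}_{\dot c,b}=\bigl\{g\in L^+\caG_\bfx : g^{-1}b\sigma(g)\in L^+({}^c\bfU\cap\bfU^-)_\bfx\cdot\dot c\bigr\},
\]
where the subscript $\bfx$ denotes the closure in $\caG_\bfx$. For adjoint $\bfG$ put $X^{\caG_\bfx}_{c,b}=\dot X^{\caG_\bfx}_{\dot c,b}/\bfT_c(k)$.

\begin{thm}\label{thm:dec}
Let $\bfG$ be any unramified group, and let $c$, $\dot c$ and $b$ be as above. There is a $\bfG_b(k)\times\bfT_c(k)$-equivariant isomorphism
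\begin{equation}\label{eq:dec1}
\dot X_{\dot c}(b)\cong\coprod_{\gamma\in\bfG_b(k)/\caM_{\bfx,b}(\caO_k)}\gamma\dot X^{\caG_\bfx}_{\dot c,b}.
\end{equation}
If $\bfG$ is adjoint, there is a $\bfG_b(k)$-equivariant isomorphism
\begin{equation}\label{eq:dec2}
X_c(b)\cong\coprod_{\gamma\in\bfG_b(k)/\caM_{\bfx,b}(\caO_k)}\gamma X^{\caG_\bfx}_{c,b}.
\end{equation}
In both cases the pieces are non-empty affine schemes.
\end{thm}

For basic $b$ we have $\nu=0$, $\bfM=\bfG$ and $b_\nu=\dot c$, and we recover the decomposition of \cite{Iva23b,Nie,IN}. In general we obtain \cite[Conjecture~1.1]{Iva23a} in full.

\begin{cor}
For every unramified $\bfG$, every Coxeter element $c$ with a lift $\dot c$, and every $b\in\bfG(\brk)$, the spaces $X_c(b)$ and $\dot X_{\dot c}(b)$ are disjoint unions of affine perfect schemes.
\end{cor}

Let $d$ be the number of $\sigma$-orbits of simple roots outside $\bfM$, and put $\bA^\infty=\varprojlim_n\bA^n$.

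\begin{thm}\label{thm:pieces}
Suppose that $\bfG$ is adjoint.
\begin{enumerate}
\item There is a $\bfG_b(k)$-equivariant map $X_c(b)\to X^{\bfM}_{c_\bfM}(b)$ which is a torsor under $(L\bG_m)^d$.
\item There is an isomorphism of perfect schemes
\[
X^{\caG_\bfx}_{c,b}\cong\overline X\times\bG_m^d\times\bA^\infty,
\]
where $\overline X$ is a classical Deligne--Lusztig variety of Coxeter type for the reductive quotient of the special fiber of $\caM_{\bfx,b}$. In particular, \eqref{eq:dec2} is the decomposition into connected components.
\end{enumerate}
\end{thm}

For basic $b$, part (ii) proves \cite[Conjecture~2.4]{Iva23b}, which predicts an $\bA^\infty$-bundle over a classical Deligne--Lusztig variety. Part (i) is modeled on Lusztig's description of unipotent quotients of Coxeter varieties \cite[Section~2]{Lus76}; see also \cite[Section~5]{INT}.

We indicate how Theorem~\ref{thm:dec} is proven. The Newton strata of the loop Steinberg cross section were computed by Nie \cite[Theorem~0.1]{Nie}. We show that, over any perfect ring, the stratum of $b$ lies in $\Omega b$, where $\Omega\subseteq L^+\caG_\bfx$ is the open cell defined by $\nu$. On $\Omega$, Lang's equation for $\sigma_b$ can be solved inside $L^+\caG_\bfx$, although $\sigma_b$ does not preserve this group. Nie's description of the strata is a by-product, so we need not assume it.

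\subsection{Two further results}
Let $I=I^0$ be the standard Iwahori subgroup of $L\bfG$ and $I^m$ its $m$-th congruence subgroup. For $x\in\bfN(\brk)$ we have the affine Deligne--Lusztig variety of level $m$,
\[
X^m_x(b)=\{g\in L\bfG : g^{-1}b\sigma(g)\in I^mxI^m\}/I^m .
\]
Chan--Ivanov \cite{CI21} expressed $\dot X_{\dot c}(b)$ as a limit of such varieties for $\mathbf{GL}_n$ and basic $b$, and Takamatsu \cite{Tak} studied the analogue for $\mathbf{GSp}_{2n}$. The next theorem confirms the expectation from \cite[Section~1.2]{Iva23b} that this holds for other groups.

\begin{thm}\label{thm:adlv}
Let $c,\dot c,b$ be as in Section~\ref{sec:main}. There are elements $\dot c_n\in\bfN(\brk)$ for $n\gg0$, all $\sigma$-conjugate to $\dot c$ under $\bfN(\brk)$, and an equivariant isomorphism
\[
\dot X_{\dot c}(b)\cong\varprojlim_nX^n_{\dot c_n}(b)
\]
with surjective transition maps. If $\bfG$ is adjoint, then also $X_c(b)\cong\varprojlim_nX^0_{\dot c_n}(b)$, and here the transition maps are Zariski-locally trivial bundles of affine spaces.
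\end{thm}

This accounts for the resemblance between Theorem~\ref{thm:pieces} and the results of \cite{HNY,SSY,NSY} on affine Deligne--Lusztig varieties of Coxeter type. The method of proof also applies beyond Coxeter elements. It shows that the assumption on $c$ in Theorem~\ref{thm:dec} is needed for each individual $b$.

\begin{thm}\label{thm:ell}
Suppose that $\bfG$ is adjoint. Let $w$ be of minimal length in an elliptic $\sigma$-conjugacy class of $W$, and let $b\in\bfG(\brk)$ be arbitrary.
\begin{enumerate}
\item The space $X_w(b)$ is an increasing union of $\bfG_b(k)$-stable closed subschemes. Each of them is a Zariski-locally trivial $\bA^\infty$-bundle over a finite disjoint union of varieties $X^0_x(b)$.
\item It is covered by the $\bfG_b(k)$-translates of a quasi-compact subscheme if and only if $w$ is a Coxeter element.
\end{enumerate}
\end{thm}

\subsection*{Outline}
Section~\ref{sec:prelim} collects notation and the facts we need on elliptic elements and cross sections. Theorem~\ref{thm:dec} is proven in Section~\ref{sec:dec}, Theorems~\ref{thm:adlv} and~\ref{thm:ell} in Section~\ref{sec:adlv}, and Theorem~\ref{thm:pieces} in Section~\ref{sec:pieces}.

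\section{Setup and preliminaries}\label{sec:prelim}

\subsection{More notation}
All functors are defined on perfect $\obF$-algebras $R$, and varieties over $\obF$ are replaced by their perfections. Thus $LX(R)=X(\mathbb W(R)[1/\varpi])$, where $\mathbb W(R)$ is the ring of $\caO_k$-Witt vectors. For quasi-projective $X$ this is an arc-sheaf \cite[Theorem~A]{Iva23a}. Quotients, products of subgroups, surjectivity and the word ``locally'' refer to the fpqc topology. A filtered colimit of faithfully flat $R$-algebras is faithfully flat, so countably many local choices can be made at once.

Let $\Phi\supseteq\Phi^+$ be the roots and the positive roots. For $\alpha\in\Phi^+$ fix a homomorphism $\mathbf{SL}_2\to\bfG_{\brk}$ which is integral at the origin and induces $\alpha^\vee$ and parametrizations $u_{\pm\alpha}$ of the root subgroups $\bfU_{\pm\alpha}$. For an affine root $f=\alpha+n$, with \emph{gradient} $\alpha$, put $U_f=u_\alpha(\varpi^nL^+\bG_a)$.

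For $\bfy\in\caA$ let $G_\bfy=L^+\caG_\bfy$, and let $G_{\bfy,s}$ ($s\geq0$) be its Moy--Prasad subgroups. They are normal, $G_\bfy$ is complete for this filtration, and $U_f\subseteq G_{\bfy,s}$ if and only if $f(\bfy)\geq s$. For a subgroup $\mathbf H\subseteq\bfG_{\brk}$ put $H_{\bfy,s}=L\mathbf H\cap G_{\bfy,s}$ and $H_\bfy=H_{\bfy,0}$. The group $T_\bfy=L^+\caT$ does not depend on $\bfy$. If $s>0$, or if $\bfy$ lies in an open alcove, then $G_{\bfy,s}$ has an Iwahori decomposition with respect to every positive system. That is, it is the product, as a scheme, of its intersections with the negative root subgroups (in any order), the torus, and the positive root subgroups (in any order).

\subsection{The spaces $X_w(b)$ and $\dot X_{\dot w}(b)$}\label{sec:review}
Since $\bfU$-torsors over affine schemes are trivial, we have
\begin{equation}\label{eq:dotX}
\dot X_{\dot w}(b)(R)=\{g\in L\bfG(R): g^{-1}b\sigma(g)\in L\bfU(R)\,\dot w\,L\bfU(R)\}/L\bfU(R).
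\end{equation}
We use the following facts from \cite{Iva23a}, in the form given in \cite[Propositions~4.2 and~4.3]{Iva23b}. There is a clopen decomposition $X_w(b)=\coprod_{\bar w}X_w(b)_{\bar w}$, indexed by classes of lifts of $w$, which form a torsor under $X_*(\bfT)_{w\sigma}$. For $\dot w$ in the class $\bar w$, the map $\dot X_{\dot w}(b)\to X_w(b)_{\bar w}$ is a pro-\'etale $\bfT_w(k)$-torsor. Both spaces are empty unless $\kappa(\dot w)=\kappa(b)$.

If $w$ is elliptic, $\bfT_w(k)$ acts trivially on $\caA$. If moreover $\bfG$ is adjoint, then $\bfT_w(k)\subseteq L^+\caT$, and there are only finitely many $\bar w$.

\subsection{Elliptic elements}
Let $w_0$ be the longest element of $W$. For $w\in W$ write $\underline w$ for its lift to the positive braid monoid, and consider the open cone
\[
\caC_w=\{v\in\caA : v\text{ and }(2-w\sigma-(w\sigma)^{-1})v\text{ are strictly dominant}\}.
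\]

\begin{lm}[He--Nie]\label{lm:HN}
Every elliptic $\sigma$-conjugacy class contains an element $w$ of minimal length such that $\caC_w\neq\varnothing$ and such that $\underline{w_0}$ divides $\underline w\,\sigma(\underline w)\cdots\sigma^{m-1}(\underline w)$ for some $m$.
\end{lm}

\begin{proof}
For elliptic $w$ write $\caA=\bigoplus_i\caA_i$, where $w\sigma+(w\sigma)^{-1}$ acts on $\caA_i$ by $2\cos\vartheta_i$ and $0<\vartheta_1<\vartheta_2<\dots\leq\pi$. By \cite[Section~5]{HN12}, the class contains an element $w$ of minimal length in good position. This means that for each $i$ there is a dominant $e_i\in\caA_1+\dots+\caA_i$ which is annihilated only by the roots vanishing on this whole sum. For such $w$ the divisibility follows from \cite[Theorem~5.3]{HN12}.

Let $v_i$ be the component of $e_i$ in $\caA_i$. If $\alpha\in\Phi^+$ and $i$ is minimal with $\alpha|_{\caA_i}\neq0$, then $\alpha(v_i)=\alpha(e_i)>0$. Since $2-2\cos\vartheta_i>0$, we get $\sum_i\epsilon^iv_i\in\caC_w$ for small $\epsilon>0$.
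\end{proof}

\subsection{Coxeter elements and the cross section}\label{sec:cross}
Write $c=s_1\cdots s_r$, where $s_i$ is the reflection in the simple root $\alpha_i$. The positive roots made negative by $c^{-1}$ are the $\beta_i=s_1\cdots s_{i-1}(\alpha_i)$. Let $\omega_i$, resp.\ $\omega_i^\vee$, be the sum of the fundamental weights, resp.\ coweights, over the $\sigma$-orbit of $\alpha_i$.

The Coxeter elements are the elements of minimal length in a single elliptic class. Any two of them are related by \emph{cyclic shifts} $s_1\cdots s_r\mapsto s_2\cdots s_r\sigma(s_1)$ and their inverses; \textit{cf.}~\cite[Section~1]{Lus76} and \cite[Section~4]{HN12}. A twisted power of $\underline c$ occurs as a factor in the next twisted power of its shift, and conversely. So by Lemma~\ref{lm:HN}, every Coxeter element has a twisted power containing $\underline{w_0}$ as a factor.

\begin{lm}[\textit{cf.} {\cite[Corollary~4.5]{Iva23b}}]\label{lm:adj}
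If $\bfG$ is adjoint and $\kappa(\dot c)=\kappa(b)$, then $X_c(b)=\dot X_{\dot c}(b)/\bfT_c(k)$.
\end{lm}

\begin{proof}
We have $(1-c\sigma)\omega_i^\vee=\beta_i^\vee$, so $(1-c\sigma)X_*(\bfT)$ contains $\sum_i\bZ\beta_i^\vee=\sum_i\bZ\alpha_i^\vee$. Modulo this lattice, $c\sigma$ agrees with $\sigma$. Hence $X_*(\bfT)_{c\sigma}=\pi_1(\bfG)_\sigma$, and only one class of lifts of $c$ has Kottwitz invariant $\kappa(b)$. Now apply Section~\ref{sec:review}.
\end{proof}

For a lift $\dot w$ of $w\in W$ put $\Sigma_{\dot w}=({}^w\bfU\cap\bfU^-)\dot w$. Let $\dot s_i$ be the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in\mathbf{SL}_2$, and write $\dot c=\dot s_1\cdots\dot s_r\tau$ with $\tau\in\varpi^\eta\caT(\caO_{\brk})$ and $\eta\in X_*(\bfT)$. We have the isomorphism
\[
\zeta\colon\bA^r_{\brk}\longrightarrow\Sigma_{\dot c},\qquad\zeta(z)=\zeta_1\cdots\zeta_r\tau,\quad\text{where }\zeta_i=u_{-\alpha_i}(z_i)\dot s_i .
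\]
The following form of Steinberg's cross section theorem is essentially known; see \cite{HL12,Mal}, \cite[Proposition~5.3]{Iva23b} and \cite[Proposition~3.1]{IN}. We need it over all perfect rings, so we include a proof, along the lines of the braid monoid arguments in \cite{HL12,Mal}.

\begin{prop}\label{prop:cross}
For every $b\in\bfG(\brk)$, the projection $L\bfG\to L(\bfG/\bfU)$ induces an equivariant isomorphism from $\dot X_{\dot c,b}:=\{g\in L\bfG: g^{-1}b\sigma(g)\in L\Sigma_{\dot c}\}$ onto $\dot X_{\dot c}(b)$.
\end{prop}

\begin{proof}
We work with points over $\mathbb W(R)[1/\varpi]$. For $w\in W$, multiplication $\bfU\times\bfT\Sigma_{\dot w}\to\bfB w\bfB$ is an isomorphism. For $h\in\bfB w\bfB$ define $\theta_h\colon\bfU\to\bfU$ by $hu\in\theta_h(u)\bfT\Sigma_{\dot w}$, and let $\Theta_w$ be the set of these maps.

If $\ell(ww')=\ell(w)+\ell(w')$, then $\Sigma_{\dot w}\times\Sigma_{\dot w'}\cong\Sigma_{\dot w\dot w'}$. This gives $\theta_{hh'}=\theta_h\theta_{h'}$ and $\Theta_{ww'}=\Theta_w\Theta_{w'}$. So the set $\Theta_{w_1}\cdots\Theta_{w_m}$ only depends on the braid $\underline{w_1}\cdots\underline{w_m}$. All maps in $\Theta_{w_0}$ are constant, because $\bfT\Sigma_{\dot w_0}=\dot w_0\bfB$.

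Now let $h\in\bfU\dot c\bfU$. By the above, $(\theta_h\sigma)^m=\theta_h\theta_{\sigma(h)}\cdots\theta_{\sigma^{m-1}(h)}\sigma^m$ is constant for large $m$. Hence $\theta_h\sigma$ has exactly one fixed point. In other words, there is exactly one $u\in\bfU$ with $u^{-1}h\sigma(u)\in\bfT\Sigma_{\dot c}\cap\bfU\dot c\bfU=\Sigma_{\dot c}$. We conclude by \eqref{eq:dotX}.
\end{proof}

\begin{rem}\label{rem:shift}
The element $\dot c'=\dot s_1^{-1}\dot c\,\sigma(\dot s_1)$ lifts the cyclic shift of $c$. If $g^{-1}b\sigma(g)=\zeta(z)$, then $g'=g\zeta_1$ satisfies $g'^{-1}b\sigma(g')=\zeta_2\cdots\zeta_r\tau\sigma(\zeta_1)$, and these products parametrize $L\Sigma_{\dot c'}$. So $g\mapsto g\zeta_1$ is an equivariant isomorphism $\dot X_{\dot c,b}\cong\dot X_{\dot c',b}$.
\end{rem}

\section{Decomposition into integral spaces}\label{sec:dec}

\subsection{The representative $b_\nu$}\label{sec:bnu}
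For a dominant $\sigma$-fixed vector $\nu\in\caA$ put
\[
J=\{i:\alpha_i(\nu)=0\}\qquad\text{and}\qquad m_i=\omega_i(\nu-\eta)\quad(1\leq i\leq r).
\]
Let $\bfM$ be the centralizer of $\nu$, let $\bfP=\bfM\bfV$ be the corresponding standard parabolic subgroup, and let $\bfP^-=\bfM\bfV^-$ be its opposite. Call $\nu$ \emph{admissible} if $m_i\in\bZ$ for all $i\notin J$. In this case put
\[
b_\nu=b_1\cdots b_r\tau\in\bfM(\brk),\qquad\text{where } b_i=\begin{cases}\dot s_i&\text{if }i\in J,\\ \alpha_i^\vee(\varpi^{m_i})&\text{if }i\notin J.\end{cases}
\]
Define $\bfx$ by \eqref{eq:x}, and put $\bfx_0=\bfx$ and $\bfx_i=s_i(\bfx_{i-1})$.

\begin{lm}\label{lm:bnu}\leavevmode
\begin{enumerate}
\item Let $\nu$ be admissible. Then $\alpha_i(\bfx_{i-1})=-m_i$ and $b_i(\bfx_i)=\bfx_{i-1}$ for all $i$. Moreover, $b_\nu\sigma$ acts on $\bfx+\bR\nu$ as the translation by $-\nu$.
\item Let $\kappa(b)=\kappa(\dot c)$, and let $\nu$ be the image of the dominant Newton point of $b$. Then $\nu$ is admissible and $[b]=[b_\nu]$.
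\end{enumerate}
\end{lm}

\begin{proof}
(i) Equation \eqref{eq:x} reads $\sigma(\bfx+\nu)=\bfx_r+\eta$, and $\bfx_r=\bfx-\sum_i\alpha_i(\bfx_{i-1})\alpha_i^\vee$. Applying the $\sigma$-invariant form $\omega_i$ gives $\alpha_i(\bfx_{i-1})=-m_i$. Thus $\bfx_i=\bfx_{i-1}+m_i\alpha_i^\vee$, and $b_i(\bfx_i)=\bfx_{i-1}$ in both cases. It follows that $b_\nu\sigma(\bfx+\nu)=\bfx$. The last claim holds because the linear part of $b_\nu\sigma$ fixes $\nu$.

(ii) We use Kottwitz's classification \cite{Kot85,Kot97}. We may assume that $b$ is a basic element of $\bfM(\brk)$ whose Newton point maps to $\nu$. Let $i\notin J$. Then $\omega_i$ factors through $\pi_1(\bfM)_\sigma$, and it takes the value $m_i$ on $\kappa_\bfM(b)-\eta$. This element lies in the kernel of $\pi_1(\bfM)_\sigma\to\pi_1(\bfG)_\sigma$, which is generated by coroots. Hence $m_i\in\bZ$.

By (i), the Newton point of $b_\nu$ maps to $\nu$, and clearly $\kappa(b_\nu)=\kappa(\tau)=\kappa(b)$. These two invariants determine the class.
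\end{proof}

\subsection{A factorization in the parahoric subgroup}
Fix an admissible $\nu$ and write $b=b_\nu$. Consider the subschemes
\begin{align*}
Z_\nu&=\prod_{i\in J}\varpi^{\lceil-m_i\rceil}L^+\bG_a\times\prod_{i\notin J}\varpi^{-m_i}L^+\bG_m\ \subseteq L\bA^r,\\
\Omega&=V_\bfx M_\bfx V^-_\bfx=P_\bfx V_\bfx^-\ \subseteq G_\bfx .
\end{align*}

\begin{prop}\label{prop:fact}
For $z\in Z_\nu(R)$ we have $\zeta(z)\dot c^{-1}\in L^+({}^c\bfU\cap\bfU^-)_\bfx(R)$ and $\zeta(z)b^{-1}\in\Omega(R)$.
\end{prop}

\begin{proof}
We omit $R$ from the notation. By Lemma~\ref{lm:bnu}(i) we have $u_{-\alpha_i}(z_i)\in G_{\bfx_{i-1}}$. Since $\dot s_1\cdots\dot s_{i-1}$ maps $\bfx_{i-1}$ to $\bfx$, the first claim follows.

Put $g_i=\zeta_1\cdots\zeta_i(b_1\cdots b_i)^{-1}$, so that $g_0=1$ and $g_r=\zeta(z)b^{-1}$. We show by induction that $g_i\in\Omega$. We have $g_i=g_{i-1}h_i$, where $h_i$ is the conjugate of $\zeta_ib_i^{-1}$ by $b_1\cdots b_{i-1}$. This last element also maps $\bfx_{i-1}$ to $\bfx$.

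If $i\in J$, then $\zeta_ib_i^{-1}=u_{-\alpha_i}(z_i)$. So $h_i\in M_\bfx$, and $g_i\in\Omega M_\bfx=\Omega$.

If $i\notin J$, a computation in $\mathbf{SL}_2$ gives
\[
\zeta_ib_i^{-1}=u_{\alpha_i}(z_i^{-1})\cdot\alpha_i^\vee(\varpi^{-m_i}z_i^{-1})\cdot u_{-\alpha_i}(-\varpi^{-2m_i}z_i^{-1}).
\]
As $\alpha_i(\bfx_{i-1})=-m_i$, all three factors lie in $G_{\bfx_{i-1}}$. Consider the standard parabolic subgroup of $\bfG_{\brk}$ whose Levi factor contains all simple roots except $\alpha_i$. Its unipotent radical $\bfV'$ is contained in $\bfV$, and its Levi factor contains $b_1\cdots b_{i-1}$ and $g_{i-1}$. Hence $h_i=up$ with $u\in V'_\bfx$ and $p\in M_\bfx V_\bfx^-$, and $g_{i-1}\in G_\bfx$ normalizes $V'_\bfx$. Therefore
\[
g_i=(g_{i-1}ug_{i-1}^{-1})\,g_{i-1}\,p\in V_\bfx\,\Omega\,M_\bfx V_\bfx^-=\Omega.\qedhere
\]
\end{proof}

The next lemma is a version, over perfect rings, of the successive approximation used for $P$-alcoves in \cite{GHKR}.

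\begin{lm}\label{lm:Lang}
Every $a\in\Omega(R)$ is locally of the form $g^{-1}\sigma_b(g)$ with $g\in V_\bfx^-P_\bfx$.
\end{lm}

\begin{proof}
Choose $\epsilon>0$ with $\alpha(\nu)\geq\epsilon$ for all roots $\alpha$ of $\bfV$. By Lemma~\ref{lm:bnu}(i) we have $\sigma_b(M_\bfx)=M_\bfx$ and, for $s\geq0$,
\[
\sigma_b(V_{\bfx,s})=V_{\bfx-\nu,s}\subseteq V_{\bfx,s+\epsilon},\qquad
\sigma_b^{-1}(V^-_{\bfx,s})=V^-_{\bfx+\nu,s}\subseteq V^-_{\bfx,s+\epsilon}.
\]
For $s>0$, $p\in P_\bfx$ and $h\in V^-_\bfx$, normality and the Iwahori decomposition give
\begin{equation}\label{eq:cell}
G_{\bfx,s}\,ph=p\,P_{\bfx,s}V^-_{\bfx,s}\,h .
\end{equation}
In particular, $\sigma_b^{-1}(h)a\in\Omega(R)$ for all $h\in V_\bfx^-(R)$. Let $\psi(h)$ be its component in $V^-_\bfx(R)$. By \eqref{eq:cell}, if $h\equiv h'$ modulo $V^-_{\bfx,s}$, then $\psi(h)\equiv\psi(h')$ modulo $V^-_{\bfx,s+\epsilon}$. By completeness, $\psi$ has a fixed point $h$. With $g_1=\sigma_b^{-1}(h)\in G_{\bfx,\epsilon}$ this says that $a=g_1^{-1}p\,\sigma_b(g_1)$ for some $p\in P_\bfx(R)$.

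Lang's theorem for the connected pro-algebraic group $M_\bfx$ gives, locally, elements $g_2\in M_\bfx$ and $u\in V_\bfx$ with $p=g_2^{-1}u\,\sigma_b(g_2)$. The product $g_3^{-1}=u\,\sigma_b(u)\,\sigma_b^2(u)\cdots$ converges in $V_\bfx$, and $u=g_3^{-1}\sigma_b(g_3)$. So we may take
\[
g=g_3g_2g_1\in P_\bfx G_{\bfx,\epsilon}=G_{\bfx,\epsilon}P_\bfx=V^-_{\bfx,\epsilon}P_\bfx.\qedhere
\]
\end{proof}

For $R=\obF$ the following corollary is Nie's theorem \cite[Theorem~0.1]{Nie}.

\begin{cor}\label{cor:Newton}
A point $z\in L\bA^r(R)$ lies in $Z_\nu(R)$ if and only if $\zeta(z)$ is $\sigma$-conjugate to $b_\nu$ at every geometric point of $\Spec R$.
\end{cor}

\begin{proof}
The ``only if'' part follows from Proposition~\ref{prop:fact} and Lemma~\ref{lm:Lang}.

For the converse, note that $Z_\nu$ is defined by the vanishing or invertibility of Teichm\"uller coefficients. As $R$ is reduced, we may therefore assume that it is an algebraically closed field. Equip $\caA$ with a scalar product invariant under $W$ and $\sigma$. The $\omega_i$ form a basis of the dual of $\caA^\sigma$. Let $\nu'$ be the point of least norm in the non-empty polyhedron
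\[
\{v\in\caA^\sigma:\omega_i(v-\eta)\geq-\ord_\varpi(z_i)\text{ for all }i\}.
\]
Then $(\nu',\cdot)=\sum_ia_i\omega_i$, where $a_i\geq0$, and $a_i=0$ unless the $i$-th inequality is an equality at $\nu'$. Now $\alpha_i(\nu')$ is a positive multiple of $(\nu',\alpha_i^\vee)=a_i$. So $\nu'$ is dominant and admissible, and $z\in Z_{\nu'}(R)$. By the first part, $\zeta(z)$ is $\sigma$-conjugate to $b_{\nu'}$. Comparing Newton points, we get $\nu'=\nu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dec}}
By Proposition~\ref{prop:cross} we may replace $\dot X_{\dot c}(b)$ by $\dot X_{\dot c,b}$. Let $g\in\dot X_{\dot c,b}(R)$, and write $g^{-1}b\sigma(g)=\zeta(z)$. Corollary~\ref{cor:Newton} gives $z\in Z_\nu(R)$. So Proposition~\ref{prop:fact} shows that
\begin{equation}\label{eq:bounded}
g^{-1}b\sigma(g)\dot c^{-1}\in L^+({}^c\bfU\cap\bfU^-)_\bfx\qquad\text{for all }g\in\dot X_{\dot c,b}.
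\end{equation}
In particular, $\dot X^{\caG_\bfx}_{\dot c,b}=\dot X_{\dot c,b}\cap G_\bfx$.

Furthermore, $g^{-1}\sigma_b(g)\in\Omega(R)$. By Lemma~\ref{lm:Lang} there are a faithfully flat $R$-algebra $R'$ and an $h\in(V_\bfx^-P_\bfx)(R')$ such that $gh^{-1}$ is fixed by $\sigma_b$. The $\sigma_b$-fixed elements of $L\bfG(R')$ are the continuous maps $\Spec R'\to\bfG_b(k)$. To see this, embed $\bfG$ into some $\mathbf{GL}(E)$ and apply the Dieudonn\'e--Manin theorem to $(\mathrm{End}(E)_{\brk},\sigma_b)$. The summands of non-zero slope have no fixed vectors, and the $\sigma$-invariants of $\mathbb W(R')[1/\varpi]$ are the continuous $k$-valued functions. Thus, locally,
\begin{equation}\label{eq:open}
g\in\bfG_b(k)\cdot V_\bfx^-P_\bfx .
\end{equation}

The group $\bfG_b(k)$ centralizes the Newton point, so it lies in $\bfM(\brk)$. Hence $\bfG_b(k)\cap G_\bfx=\caM_{\bfx,b}(\caO_k)$, which is an open subgroup. For $\gamma\in\bfG_b(k)/\caM_{\bfx,b}(\caO_k)$, consider the closed subscheme of $\Spec R$ where $g\in\gamma G_\bfx$. These subschemes are pairwise disjoint. By \eqref{eq:open} and the quasi-compactness of $\Spec R'$, finitely many of them cover $\Spec R$. So they are also open, which proves \eqref{eq:dec1}. The scheme $\dot X^{\caG_\bfx}_{\dot c,b}$ is closed in $G_\bfx$, hence affine. It is non-empty by Proposition~\ref{prop:fact} and Lemma~\ref{lm:Lang}.

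If $\bfG$ is adjoint, then $\bfT_c(k)\subseteq G_\bfx$ preserves every piece, and \eqref{eq:dec2} follows from Lemma~\ref{lm:adj}. Finally, $X^{\caG_\bfx}_{c,b}$ is closed in $G_\bfx/\bfT_c(k)$. This is an inverse limit of quotients of affine schemes by free actions of finite groups (\textit{cf.}~\cite[Lemma~2.1]{Iva23b}), so it is affine.\qed

\section{Comparison with affine Deligne--Lusztig varieties}\label{sec:adlv}

In this section $b\in\bfG(\brk)$ is arbitrary, $w$ is elliptic with $\caC_w\neq\varnothing$, and $\dot w$ is a lift of $w$. We write $F$ both for $\sigma_{\dot w}$ and for the affine transformation $\dot w\sigma$ of $\caA$, and $\phi=w\sigma$ for its linear part. Then $F(U_f)=U_{Ff}$, where $Ff=f\circ F^{-1}$. Since $w$ is elliptic, $Ff\neq f$.

Put $\caL(g)=g^{-1}b\sigma(g)\dot w^{-1}$, so that $\caL(gh)=h^{-1}\caL(g)F(h)$. For a subgroup $H\subseteq L\bfG$ define
\[
Y(H)=\{g\in L\bfG:\caL(g)\in H\cdot F(H)\}/H .
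\]
By \eqref{eq:dotX} and Lang's theorem for $L^+\caT$, we have
\begin{equation}\label{eq:Yinfty}
Y(L\bfU)=\dot X_{\dot w}(b),\qquad Y(L^+\caT\cdot L\bfU)=\dot X_{\dot w}(b)/(L^+\caT)^F .
\end{equation}
For adjoint $\bfG$ the second space is $X_w(b)_{\bar w}$. On the other hand, for $x\in\bfN(\brk)$ the map $g\mapsto gx$ induces
\begin{equation}\label{eq:YI}
Y(xI^mx^{-1})\cong X^m_{x^{-1}\dot w\sigma(x)}(b).
\end{equation}
We will pass from \eqref{eq:YI} to \eqref{eq:Yinfty} by changing one affine root at a time.

\subsection{Subgroups along a ray}\label{sec:rays}
Fix $\delta\in\{0,1\}$ and $v\in\caC_w$ such that $(1-\phi)v$ is regular and $\alpha(v)>1$ for all $\alpha\in\Phi^+$. Given $\bfy_0\in\caA$ and $t_0\geq0$, put
\[
\bfy(t)=\bfy_0+tv\qquad\text{and}\qquad K(t)=G_{\bfy(t),\delta t}\qquad(t>t_0).
\]
For each affine root $f$ there is a unique $t_f\in\bR$ with $f(\bfy(t_f))=\delta t_f$. At this time $U_f$ enters $K(t)$ if the gradient of $f$ is positive, and leaves $K(t)$ otherwise. If $\delta=1$, the torus part of $K(t)$ also shrinks at the integers. We require the following.
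\begin{itemize}
\item[(a)] If $f$ has positive gradient, then one of $F^{\pm1}f$ is smaller than $f$ at all points $\bfy(t)$ with $t>t_0$. Equivalently, if $f$ has negative gradient, then one of $F^{\pm1}f$ is larger than $f$ at all these points.
\item[(b)] The times $t_f>t_0$ are distinct for distinct $f$ with gradients of the same sign. If $\delta=1$, they are not integers.
\end{itemize}
For $\alpha\in\Phi^+$ we have $\alpha(\phi v)+\alpha(\phi^{-1}v)<2\alpha(v)$, since $v\in\caC_w$. Hence (a) and (b) hold in the following two cases, where ``generic'' means outside a countable union of hyperplanes.
\begin{itemize}
\item[(A)] The point $\bfy_0$ is the fixed point of $F$, the vector $v$ is generic, and $\delta=t_0=0$.
\item[(B)] The vector $v$ is the image of some $\mu\in X_*(\bfT)$, the point $\bfy_0$ is generic in the alcove of $I$, and $t_0$ is large.
\end{itemize}

Let $K_0,K_1,\dots$ be the values of $K(t)$ on the successive open intervals on which it is constant. Let $K_j=K_j^-K_j^0K_j^+$ be the Iwahori decomposition. The $K_j^+$ increase to $L\bfU$ and the $K_j^-$ decrease to $1$. The $K_j^0$ decrease to a group $K^0_\infty$, which is $L^+\caT$ if $\delta=0$ and trivial if $\delta=1$. For $i\leq j$ put
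\[
H_{i,j}=K_i\cap K_j=K_j^-K_j^0K_i^+,\qquad H_{i,\infty}=\bigcap_{j\geq i}H_{i,j}=K^0_\infty K_i^+ .
\]

The next lemma is a variant of the reduction method of Deligne--Lusztig \cite[proof of Theorem~1.6]{DL76}; \textit{cf.}~\cite{GH10} for the Iwahori case.

\begin{lm}\label{lm:step}
Let $H'\subseteq H$ be two of the groups $H_{i,j}$ $(j\leq\infty)$, with the same torus part. Suppose that there is exactly one affine root $f$ with $U_f\subseteq H$ and $U_f\not\subseteq H'$. Let $e\in\{0,1,2\}$ be the number of signs $\pm$ for which $U_{F^{\pm1}f}\subseteq H$.
\begin{enumerate}
\item If $e=0$, then $Y(H')\to Y(H)$ is a closed immersion.
\item If $e=1$, it is an isomorphism.
\item If $e=2$, it is the base change of the $\bA^1$-bundle $L\bfG/H'\to L\bfG/H$.
\end{enumerate}
\end{lm}

\begin{proof}
We have $H=H'U_f=U_fH'$ and $H/H'\cong U_f/U_{f+1}\cong\bA^1$. Locally, a point of $Y(H)$ is given by some $g$ with $\caL(g)=h_1F(h_2)$ and $h_1,h_2\in H$.

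Suppose that $U_{F^{-1}f}\not\subseteq H$. Then $U_f\not\subseteq F(H)$, and comparing Iwahori decompositions gives $H\cap F(H)\subseteq H'$. Now $h_1$ is unique up to right multiplication by $H\cap F(H)$, and replacing $g$ by $gh$ replaces $h_1$ by $h^{-1}h_1$. So $p_1(gH)=gh_1H'$ defines a section of $L\bfG/H'\to L\bfG/H$ over $Y(H)$. Its image contains $Y(H')$. In the same way, if $U_{Ff}\not\subseteq H$, then $H\cap F^{-1}(H)\subseteq H'$, and $p_2(gH)=gh_2^{-1}H'$ is a section whose image contains $Y(H')$.

Hence $Y(H')\to Y(H)$ is injective if $e\leq1$. Let $e=0$, and suppose that $p_1$ and $p_2$ agree at a point. Choosing $g$ in their common value, we get $h_1,h_2\in H'$. Thus $Y(H')$ is the equalizer of $p_1$ and $p_2$, which proves (i).

If $U_{Ff}\subseteq H$, then $U_{Ff}\subseteq H'$ because $Ff\neq f$. So $F(H)\subseteq H'F(H')$, and $\caL(gh_1)=F(h_2h_1)$ lies in $H'F(H')$. If $U_{F^{-1}f}\subseteq H$, then likewise $H\subseteq H'F(H')$, and $\caL(gh_2^{-1})=h_2h_1$ lies in $H'F(H')$. Hence the map is surjective if $e\geq1$, and (ii) follows. If $e=2$, the two inclusions give $HF(H)\subseteq H'F(H)\subseteq H'F(H')$, which is (iii).
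\end{proof}

\begin{prop}\label{prop:tower}\leavevmode
\begin{enumerate}
\item For $i<j\leq\infty$, the map $Y(H_{i,j})\to Y(H_{i+1,j})$ is a closed immersion. The sheaf $Y(K_\infty^0L\bfU)$ is the increasing union of the $Y(H_{i,\infty})$.
\item For $i\leq j<\infty$, the map $Y(H_{i,j+1})\to Y(H_{i,j})$ is surjective, and $Y(H_{i,\infty})=\varprojlim_jY(H_{i,j})$. In particular, $Y(H_{i,\infty})\to Y(K_i)$ is surjective.
\item Let $\delta=0$, and let $Z\subseteq Y(K_i)$ be a subscheme whose inclusion into $L\bfG/K_i$ lifts to $L\bfG$. The preimage of $Z$ in $Y(H_{i,j})$ is the product of $Z$ with an affine space if $j<\infty$, and with $\bA^\infty$ if $j=\infty$.
\end{enumerate}
\end{prop}

If $\delta=0$, then $K_i$ is an Iwahori subgroup. Its torsors are Zariski-locally trivial, so the lifts in (iii) exist Zariski-locally.

\begin{proof}
(i) If $H_{i,j}\neq H_{i+1,j}$, the two groups differ by one affine root $f$ with positive gradient. By (a), one of $U_{F^{\pm1}f}$ is not contained in $K_{i+1}$. So Lemma~\ref{lm:step} applies with $e\leq1$. The second claim follows because $L\bfU(R)=\bigcup_iK_i^+(R)$ for all $R$.

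(ii) Put $H=H_{i,j}$ and $H'=H_{i,j+1}$, and suppose that $H\neq H'$. By (b) there are two cases. In the first, the groups differ by one affine root with negative gradient. Then (a) shows that Lemma~\ref{lm:step} applies with $e\geq1$. In the second, $H=K_j^0H'$. The group $K_j^0$ is connected and $F$-stable, and it normalizes $H'$ and $F(H')$. So $HF(H)=K_j^0H'F(H')$, and surjectivity follows from Lang's theorem for $K_j^0$.

The map $Y(H_{i,\infty})\to\varprojlim_jY(H_{i,j})$ is clearly injective. Given an $R$-point of the limit, we may assume that it is represented by elements $g_j\in L\bfG(R)$ with $\caL(g_j)\in H_{i,j}(R)F(H_{i,j})(R)$. The affine $R$-schemes
\[
S_j=\{(g,h)\in g_jH_{i,j}\times H_{i,j}:h^{-1}\caL(g)\in F(H_{i,j})\}\cong\Spec R\times H_{i,j}\times(H_{i,j}\cap F(H_{i,j}))
\]
are faithfully flat and form a decreasing sequence. So their intersection is faithfully flat over $R$. Its tautological point $g$ is the required preimage.

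(iii) Let $Z_j$ be the preimage of $Z$ in $Y(H_{i,j})$, and suppose by induction that it has a lift $g\colon Z_j\to L\bfG$. Let $f=\alpha+n$ be the affine root lost in the next step. The elements $g\cdot u_\alpha([a]\varpi^n)$, with $[a]$ the Teichm\"uller lift, identify the preimage of $Z_j$ in $L\bfG/H_{i,j+1}$ with $Z_j\times\bA^1$ and lift it to $L\bfG$. By Lemma~\ref{lm:step}, $Z_{j+1}$ is either a section of this bundle or all of it.

It remains to see that the second case occurs infinitely often. Choose a root $\alpha$ minimizing $\alpha(v)$. As $(1-\phi)v$ is regular, we have $\alpha(\phi^{\pm1}v)>\alpha(v)$ for both signs. Hence $e=2$ at the step where $\alpha+n$ is lost, for all large $n$.
\end{proof}

\subsection{The Coxeter case}
Let $\dot w=\dot c$, where $c$ is a Coxeter element with $\caC_c\neq\varnothing$. Let $b$ and $\bfx$ be as in Section~\ref{sec:main}.

\begin{prop}\label{prop:stable}
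Suppose that $L^+({}^c\bfU\cap\bfU^-)_\bfx\subseteq F(K_i^+)$; this holds for all large $i$. Then $Y(H_{i,\infty})=Y(K_\infty^0L\bfU)$, and $Y(H_{i,j})\to Y(K_j)$ is an isomorphism for all $j\geq i$.
\end{prop}

\begin{proof}
The groups $F(K_i^+)$ exhaust $L({}^c\bfU)$, so the assumption holds for large $i$. By \eqref{eq:Yinfty} and Proposition~\ref{prop:cross}, every point of $Y(K_\infty^0L\bfU)$ is locally represented by some $g\in\dot X_{\dot c,b}$. By \eqref{eq:bounded} we have $\caL(g)\in F(K_i^+)$. This proves the first claim.

The map $Y(H_{i,j})\to Y(K_j)$ is injective by Proposition~\ref{prop:tower}(i). It is surjective because the surjection $Y(H_{i,\infty})=Y(H_{j,\infty})\to Y(K_j)$ factors through it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adlv}]
By Lemma~\ref{lm:HN} and Remark~\ref{rem:shift} we may assume that $\caC_c\neq\varnothing$. Take a ray of type (B). Propositions~\ref{prop:tower} and~\ref{prop:stable} give, for large $i$,
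\[
Y(K_\infty^0L\bfU)=\varprojlim_{j\geq i}Y(H_{i,j})\cong\varprojlim_{j\geq i}Y(K_j).
\]
The transition maps are surjective, and they are bundles of affine spaces if $\delta=0$. All maps commute with left multiplication by $\bfG_b(k)$ and right multiplication by $\bfT_c(k)$.

For large integers $n$, the groups $K(n)=\varpi^{-n\mu}I^{\delta n}\varpi^{n\mu}$ form a subsequence of the $K_j$. By \eqref{eq:YI} we have $Y(K(n))\cong X^{\delta n}_{\dot c_n}(b)$, where $\dot c_n=\varpi^{n\mu}\dot c\,\sigma(\varpi^{-n\mu})$. By \eqref{eq:Yinfty} and Lemma~\ref{lm:adj}, the two assertions are the cases $\delta=1$ and $\delta=0$.
\end{proof}

\subsection{Other elliptic elements}
We write $X^0_{\tilde w}(b)$ also for $\tilde w$ in the extended affine Weyl group. An element of $W$ has \emph{full support} if its reduced expressions meet every $\sigma$-orbit of simple reflections. We need the following case of a theorem of He \cite[Theorem~6.1]{He21}, applied to the simple factors of the adjoint group $\bfG$.

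\smallskip
\noindent$(*)$ \emph{Fix $b$. Let $\tilde w=x\varpi^\xi y$ with $x,y\in W$ and $\xi$ sufficiently deep in the dominant chamber. If $\kappa(\tilde w)=\kappa(b)$ and $\sigma^{-1}(y)x$ has full support, then $X^0_{\tilde w}(b)\neq\varnothing$.}
\smallskip

Let $C$ be the Weyl chamber containing $x(\xi)$, and let $\phi'=xy\sigma$ be the linear part of $\tilde w\sigma$. The relative position of $C$ and $\phi'C$ is $y\sigma(x)$. So the support condition in $(*)$ says that this relative position has full support. It does not change if $C$ is replaced by $-C$.

\begin{proof}[Proof of Theorem~\ref{thm:ell}]
By \cite[Corollary~8.18]{Iva23a}, the spaces $X_w(b)$ for the elements of minimal length in a class are equivariantly isomorphic. So we may assume that $\caC_w\neq\varnothing$. Take a ray of type (B) with $\delta=0$. Part (i) follows from \eqref{eq:Yinfty}, \eqref{eq:YI} and Proposition~\ref{prop:tower}, applied to each of the finitely many $\bar w$.

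One direction of (ii) is Theorem~\ref{thm:dec}. Suppose that $w$ is not Coxeter, so that $\ell(w)>r$, and choose $\dot w$ with $\kappa(\dot w)=\kappa(b)$. A quasi-compact subscheme of $X_w(b)_{\bar w}$ lies in some $Y(H_{i,\infty})$, which is $\bfG_b(k)$-stable. So it suffices to show that $Y(H_{i,\infty})\neq Y(H_{i+1,\infty})$ for infinitely many $i$. By Proposition~\ref{prop:tower}(ii), this follows if $Y(H_{i,i+1})\neq Y(K_{i+1})$ for infinitely many $i$.

Let $C$ be the Weyl chamber containing $(1-\phi)v$. The relative position $w_1$ of $C$ and $\phi C$ is $\sigma$-conjugate to $w$. So it has full support and length greater than $r$, and it lies strictly above a Coxeter element in the Bruhat order. Hence $w_1$ covers an element of full support. This means that there is a root $\alpha$, positive on $C$ and negative on $\phi^{-1}C$, such that the relative position of $C$ and $\phi s_\alpha C$ has full support. The two sign conditions say that
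\[
\alpha(\phi v)<\alpha(v)\qquad\text{and}\qquad\alpha(\phi^{-1}v)<\alpha(v).
\]
As $v\in\caC_w$, it follows that $\alpha\in\Phi^+$.

Let $f=\alpha-n$ with $n$ large, and let $U_f$ enter between $K_i$ and $K_{i+1}$. Use \eqref{eq:YI} to identify $Y(K_{i+1})$ with some $X^0_{\tilde w}(b)$, and $Y(K_i)$ with $X^0_{\tilde w'}(b)$, where $\tilde w'=s\tilde w\sigma(s)$ for a simple affine reflection $s$. Both $Ff$ and $F^{-1}f$ are negative at $\bfy(t_f)$. So the wall of $f$ is not $F$-stable, and it separates the alcove of $K_{i+1}$ from its images under $F^{\pm1}$. Thus $\ell(\tilde w')=\ell(\tilde w)-2$.

The affine transformation $\tilde w\sigma(s)\sigma$ is conjugate under $\bfN(\brk)$ to $Fs_f$, where $s_f$ is the reflection in the wall of $f$. The linear part of $Fs_f$ is $\phi s_\alpha$, and $Fs_f$ moves $\bfy(t_f)$ by $t_f(\phi-1)v$ plus a constant. So $(*)$ shows that $X^0_{\tilde w\sigma(s)}(b)\neq\varnothing$ for large $n$.

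Since $\tilde w\sigma(s)=s\tilde w'$, we get alcoves $\fc_2\xrightarrow{s}\fc_1\xrightarrow{\tilde w'}b\sigma(\fc_2)$ in the building, where the arrows indicate relative positions. Let $\fc_0$ be a third alcove containing the common panel of $\fc_1$ and $\fc_2$. Then
\[
\fc_0\xrightarrow{\ s\ }\fc_1\xrightarrow{\ \tilde w'\ }b\sigma(\fc_2)\xrightarrow{\sigma(s)}b\sigma(\fc_0),
\]
and so $\fc_0\in X^0_{\tilde w}(b)$. If $\fc_0$ came from $Y(H_{i,i+1})$, it would have an $s$-neighbor $\fc\in X^0_{\tilde w'}(b)$. The lengths in $\tilde w=s\tilde w'\sigma(s)$ add, so the intermediate alcoves above are unique. This would force $\fc_1=\fc=\fc_2$, a contradiction.
\end{proof}

\section{Geometry of the integral spaces}\label{sec:pieces}

In this section $\bfG$ is adjoint, and we prove Theorem~\ref{thm:pieces}.

\subsection{The basic case}\label{sec:basic}
Let $\nu=0$, so that $b=\dot c$ and $F=\sigma_b$ fixes $\bfx$. Let $\overline G$ be the reductive quotient of the special fiber of $\caG_\bfx$, with Frobenius $F$. Let $\overline T\subseteq\overline B$ be the subgroups induced by $\bfT\subseteq\bfB$, and consider the classical Deligne--Lusztig variety
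\[
\overline X=\{g\in\overline G: g^{-1}F(g)\in\overline B\,F(\overline B)\}/\overline B .
\]
The first assertion of the next lemma is also contained in \cite[Theorem~2.1]{INT}.

\begin{lm}\label{lm:bigcell}
The variety $\overline X$ is of Coxeter type and is irreducible. Its inclusion into $\overline G/\overline B$ lifts to $G_\bfx$. Moreover, there is an $h\in\bfG(\brk)$ such that $X^{\caG_\bfx}_{c,b}\subseteq L(h\bfU^-\bfB/\bfB)$.
\end{lm}

\begin{proof}
Let $E$ be the set of those $i$ for which $\beta_i$ is a root of $\overline G$. The relative position of $\overline B$ and $F(\overline B)$ has length $\#E$. It has full support because $\overline T$ is anisotropic.

Multiplying $c$ on the left by the reflections $s_{\beta_i}$ ($i\in E$), starting with the largest $i$, deletes the letters $s_i$ ($i\in E$). So $\overline G$ has a maximal torus whose Frobenius fixes the independent cocharacters $\omega_i^\vee$ ($i\in E$). As the center of $\overline G$ is anisotropic, the semisimple $\bF_q$-rank of $\overline G$ is at least $\#E$. Hence the relative position is a Coxeter element.

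By \cite[(4.8) and (2.5)]{Lus76}, a Coxeter variety is irreducible and lies in a translate of the big cell. The preimage of this translate in $G_\bfx$ is $hU_\bfx^-T_\bfx U_\bfx$ for some $h\in\caG_\bfx(\caO_{\brk})$. It contains $\dot X^{\caG_\bfx}_{\dot c,b}$, because the reduction of this scheme maps to $\overline X$. Teichm\"uller coordinates on $U_\bfx^-$ provide the lift.
\end{proof}

We now prove Theorem~\ref{thm:pieces}(ii) for basic $b$. In the notation of Remark~\ref{rem:shift}, we have $\zeta_1\dot s_1^{-1}\in G_\bfx$ by \eqref{eq:bounded}. So $g\mapsto\dot s_1^{-1}g\zeta_1$ identifies the integral space for $b=\dot c$ with the one for $b=\dot c'$, compatibly with the torus actions. We may therefore assume that $\caC_c\neq\varnothing$.

Take a ray of type (A). Then $K_0\subseteq G_\bfx$ is the preimage of $\overline B$, and $K_0^+=U_\bfx$. Hence Proposition~\ref{prop:stable} applies with $i=0$ and gives $X_c(b)=Y(H_{0,\infty})$. Under this identification, $X^{\caG_\bfx}_{c,b}$ is the preimage of $Y(K_0)\cap G_\bfx/K_0=\overline X$. By Lemma~\ref{lm:bigcell} and Proposition~\ref{prop:tower}(iii), it is isomorphic to $\overline X\times\bA^\infty$.

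\subsection{Reduction to the Levi subgroup}
Now let $b=b_\nu$ be arbitrary. Put $\bfB_\bfM=\bfB\cap\bfM$, and consider the open subvariety $\caB^\circ=\bfP^-\bfB/\bfB\cong\bfP^-/\bfB_\bfM$ of $\bfG/\bfB$. The projection $\rho\colon\caB^\circ\to\bfM/\bfB_\bfM$ is a $\bfV^-$-torsor. The map $b\sigma$ preserves $L\caB^\circ$ and commutes with $\rho$. By \eqref{eq:open} we have $X_c(b)\subseteq L\caB^\circ$.

Identify $\caO(c)$ with the variety of galleries $(x_0,\dots,x_r)$ of type $(s_1,\dots,s_r)$. Let $\caO(c)^\circ$ be the open subvariety where $x_0,x_r\in\caB^\circ$.

\begin{lm}\label{lm:gallery}
The map $\rho$ induces a map $\caO(c)^\circ\to\caO_\bfM(c_\bfM)$. It is the composite of a $\bfV^-$-torsor $\caO(c)^\circ\to\caE$ and an $\bfM$-equivariant $\bG_m^d$-torsor $\caE\to\caO_\bfM(c_\bfM)$. The latter is trivial over the locus where the first flag lies in a given translate of the big cell.
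\end{lm}

\begin{proof}
The subvariety $\caB^\circ$ is defined by the non-vanishing of the principal minors attached to the simple roots $\alpha$ outside $\bfM$. The condition for $\alpha$ only depends on the image in the corresponding Grassmannian. Along a gallery of type $(s_1,\dots,s_r)$ this image changes at most once. So on $\caO(c)^\circ$ all $x_i$ lie in $\caB^\circ$.

Write $x_{i-1}=p\bfB$ with $p\in\bfP^-$. If $i\in J$, then $\rho$ identifies the $s_i$-neighbors of $x_{i-1}$ with those of $\rho(x_{i-1})$. If $i\notin J$, the $s_i$-neighbors in $\caB^\circ$ are the points $p\,u_{-\alpha_i}(a)\bfB$ with $a\in\bG_m$, and they all map to $\rho(x_{i-1})$. The element $p$ is unique up to $\bfB_\bfM$, which normalizes $\bfU_{-\alpha_i}$ and acts on it by the character $-\alpha_i$. So each $i\notin J$ contributes an $\bfM$-equivariant $\bG_m$-torsor. Let $\caE$ be the product of these torsors. A point of $\caO(c)^\circ$ is then the same as a point of $\caE$ together with a lift $x_0$ of its first flag.

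Finally, $\caO_\bfM(c_\bfM)$ is homogeneous under $\bfM$, and every character of the stabilizer extends to $\bfB_\bfM$. Hence $\caE$ is the pullback of a homogeneous torsor on $\bfM/\bfB_\bfM$. This gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pieces}]
We claim that the map
\[
X_c(b)\longrightarrow X^\bfM_{c_\bfM}(b)\times_{L\caO_\bfM(c_\bfM)}L\caE
\]
is an isomorphism. An $R$-point of the target lifts to a pair $(x,x')\in L\caO(c)^\circ(R)$, which is unique up to the free action of $L\bfV^-(R)$. We have $x'=u_0\,b\sigma(x)$ for a unique $u_0\in L\bfV^-(R)$. The pair $(ux,ux')$ lies on the graph of $b\sigma$ if and only if $u^{-1}\sigma_b(u)=u_0$. Since $\sigma_b^{-1}$ contracts $L\bfV^-(R)$ to the identity, this equation has the unique solution $u=\cdots\sigma_b^{-2}(u_0)\sigma_b^{-1}(u_0)$. This proves the claim.

The element $b$ lifts the Coxeter element $c_\bfM$. Apply Theorem~\ref{thm:dec} and Section~\ref{sec:basic} to $\bfM^{\ad}$. They show that $X^\bfM_{c_\bfM}(b)$ is a disjoint union of $\bfM_b^{\ad}(k)$-translates of a connected scheme $X'\cong\overline X\times\bA^\infty$, which lies in the loop space of a translate of the big cell. (If $\bfM=\bfT$, then $X'$ and $\overline X$ are points.) By Lemma~\ref{lm:gallery}, the preimage in $X_c(b)$ of each translate of $X'$ is a trivial $(L\bG_m)^d$-torsor. This proves (i).

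We have $L\bG_m=\coprod_{n\in\bZ}\varpi^nL^+\bG_m$ and $L^+\bG_m\cong\bG_m\times\bA^\infty$. So every connected component of $X_c(b)$ is isomorphic to $\overline X\times\bG_m^d\times\bA^\infty$. It remains to show that the pieces in \eqref{eq:dec2} are connected.

The center of $\bfM$ is an induced torus, so $\bfG_b(k)\to\bfM^{\ad}_b(k)$ is surjective. The components over $X'$ form a $\bZ^d$-torsor. The elements $\varpi^{\omega_i^\vee}\in\bfG_b(k)$ with $i\notin J$ act on it through a basis of $\bZ^d$. Hence $\bfG_b(k)$ acts transitively on the components of $X_c(b)$.

The group $Q=\caM_{\bfx,b}(\caO_k)$ preserves $X'$ and acts on the components over $X'$ through a homomorphism $Q\to\bZ^d$. This homomorphism is trivial, as $Q$ has a pro-$p$ subgroup of finite index. Let $Q'$ be the stabilizer of one of these components. By \eqref{eq:dec2} we have $Q\subseteq Q'\subseteq\gamma Q\gamma^{-1}$, where $\gamma$ indexes the piece containing the component. Since $\bfG_b(k)$ is unimodular, these compact open subgroups are equal. So the component and its piece have the same stabilizer, and by transitivity they coincide.
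\end{proof}

\end{document}
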